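# The strong dynamic programming principle for zero-sum stochastic differential games with unbounded controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayraktar and Yao proved a weak dynamic programming principle (DPP) for zero-sum stochastic differential games with unbounded controls, assuming "control neutralizers" and a growth condition on strategies. We show that under their hypotheses the value is 1/2-Hölder in time and satisfies the exact DPP at all localized families of stopping times, even for square-integrable controls. We then remove the neutralizers: the weak DPP still holds, and the exact DPP holds if and only if the value is right-continuous in time. If the growth constant of the strategies is fixed, the exact DPP holds at arbitrary stopping times. For bounded payoffs we also prove an exact DPP with neither neutralizers nor a growth condition. Two counterexamples show that the restrictions for the Bayraktar–Yao value are necessary.

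## 1. Setting and results

### 1.1 The game

Let $B$ be the canonical Brownian motion on $\Omega=C_0([0,T];\mathbb R^d)$, with augmented filtration $(\mathcal F_s)$. Let $\mathcal S_t$ be the set of $[t,T]$-valued stopping times. Relations between random variables hold almost surely.

Let $\mathbb U,\mathbb V$ be separable metric spaces, and let $[u],[v]$ be the distances to base points $u_0,v_0$. Fix $\gamma,\kappa>0$ and $p\in(1,2]$. The coefficients $b,\sigma,f,g$ are Borel, are $\gamma$-Lipschitz in $(x,y,z)\in\mathbb R^k\times\mathbb R\times\mathbb R^d$, and satisfy
$$
\ell(s,u,v):=|b(s,0,u,v)|^2+|\sigma(s,0,u,v)|^2+|f(s,0,0,0,u,v)|^p\le\gamma(1+[u]^2+[v]^2).
$$
This covers the coefficients of [BY]. The $2/p$-Hölder condition in $x$ used there is the Lipschitz condition if $p=2$, and forces independence of $x$ if $p<2$.

Controls $\mu\in\mathcal U_t$ and $\nu\in\mathcal V_t$ are progressively measurable processes on $[t,T]$. We consider two classes, defined in the same way for both players:

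- **$L^{2+}$**, the class of [BY]: $E\int_t^T[\mu_s]^q\,ds<\infty$ for some $q>2$.
- **$L^2$**: the same condition with $q=2$.

The *play* $(\mu,\nu)$ from $(t,x)$ has state
$$dX_s=b(s,X_s,\mu_s,\nu_s)\,ds+\sigma(s,X_s,\mu_s,\nu_s)\,dB_s,\qquad X_t=x.$$
For $\rho\le\tau$ in $\mathcal S_t$ and $\eta\in L^p(\mathcal F_\tau)$, Peng's backward semigroup is $G_{\rho,\tau}[\eta]=Y_\rho$, where
$$Y_s=\eta+\int_s^\tau f(r,X_r,Y_r,Z_r,\mu_r,\nu_r)\,dr-\int_s^\tau Z_r\,dB_r .$$
The payoff is $J(t,x;\mu,\nu)=G_{t,T}[g(X_T)]$.

Two controls first disagree at the stopping time
$$D(\mu,\mu')=T\wedge\inf\Big\{s\ge t:\int_t^s\mathbf 1_{\{\mu_r\ne\mu'_r\}}dr>0\Big\}.$$
A *strategy* is a map $\beta:\mathcal U_t\to\mathcal V_t$ with $D(\beta\mu,\beta\mu')\ge D(\mu,\mu')$. This is the nonanticipativity condition of [BY]. Indeed, their sets $[t,\tau)\cup([\tau,T]\times A)$ equal $[t,\tau')$ up to null sets, where $\tau'=T\mathbf 1_A+\tau\mathbf 1_{A^c}$.

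For $n\in\mathbb N$, let $\mathfrak B^n_t$ be the set of strategies with $[(\beta\mu)_s]\le\kappa+n[\mu_s]$ a.e. for all $\mu$. The class of [BY] is $\mathfrak B_t=\bigcup_n\mathfrak B_t^n$. Put
$$
I(t,x,\beta)=\operatorname*{ess\,sup}_{\mu\in\mathcal U_t}J(t,x;\mu,\beta\mu),\qquad
w^n(t,x)=\operatorname*{ess\,inf}_{\beta\in\mathfrak B^n_t}I(t,x,\beta),\qquad w=w^\infty=\inf_n w^n .
$$
For $L^{2+}$ controls, $w$ is the value $w_1$ of [BY]. All our results transfer to their $w_2$ by exchanging the players and replacing $(g,f)$ by $(-g,-f(s,x,-y,-z,u,v))$.

When $(t,x,\beta)$ is fixed, $X^\mu$ and $G^\mu$ refer to the play $(\mu,\beta\mu)$. A *family* is any collection $\tau_{\beta,\mu}\in\mathcal S_t$; its dependence on $\mu$ may be anticipating. It is *localized* if for each $\beta$ there is a constant $K_\beta$ with $|X^\mu_{\tau_{\beta,\mu}}|\le K_\beta$ for all $\mu$. Given a family, set
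$$
\mathcal K[\varphi]=\operatorname*{ess\,inf}_{\beta\in\mathfrak B_t}\ \operatorname*{ess\,sup}_{\mu\in\mathcal U_t}\ G^\mu_{t,\tau_{\beta,\mu}}\big[\varphi(\tau_{\beta,\mu},X^\mu_{\tau_{\beta,\mu}})\big].
$$
The *strong DPP* is the identity $w(t,x)=\mathcal K[w]$.

A *stopping rule* is a map $\tau:\mathcal U_t\to\mathcal S_t$ such that $\tau(\mu)\wedge D=\tau(\mu')\wedge D$, where $D=D(\mu,\mu')$. Fixed stopping times and exit times of $(s,X^\mu_s)$ are stopping rules.

We sometimes assume the following.

**(N)** There are a Borel map $\psi:[0,T]\times\mathbb U\to\mathbb V$ and $n_*\in\mathbb N$ such that $[\psi(s,u)]\le\kappa+n_*[u]$ and $\sup_{s,u}\ell(s,u,\psi(s,u))<\infty$.

The neutralizer assumption (A-u) of [BY] requires a Borel $\psi$ on $\{[u]\ge\kappa\}$, with $[\psi]\le\kappa(1+[u])$, such that $b,\sigma,f$ evaluated at $(u,\psi(s,u))$ do not depend on $u$. It implies (N): extend $\psi$ by $v_0$. Their (A-v) is the symmetric assumption.

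### 1.2 Previous results

For compact control sets, the DPP is due to Fleming and Souganidis [FS], and to Buckdahn and Li [BL] for BSDE payoffs. The recent stopping-time version of Buckdahn, Li and Li [BLL] also assumes compactness. Krylov [Kr] allows arbitrary control-dependent stopping times, for time-homogeneous games with bounded, uniformly nondegenerate dynamics.

For unbounded controls, Atar and Budhiraja [AB] treat a particular game, and Qiu and Yong [QY] treat deterministic games under coercivity. The preprint [BY0] considers rational-valued stopping times, strategies of the special form $\beta(s,\omega,\mu_s)$, and coefficients that are Hölder in the control.

For the present model, the best result I know is [BY, Theorem 2.1]. It assumes (A-u), (A-v) and $L^{2+}$ controls, and takes $\tau_{\beta,\mu}$ to be the exit time from a ball around $(t,x)$. Its conclusion is
$$\mathcal K[\varphi]\le w(t,x)\le\mathcal K[\tilde\varphi]\qquad\text{for continuous }\varphi\le w\le\tilde\varphi. \tag{1}$$
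That paper states that $w$ is generally not continuous in time and that the strong DPP may not be well defined. It describes the neutralizers and the growth condition as crucial to its proof.

### 1.3 New results

All the values considered here are deterministic, by Lemma 1.

**Theorem A.** Assume (N), with either $L^{2+}$ or $L^2$ controls. Then $w$ is finite,
$$|w(t,x)-w(s,y)|\le C\big(|x-y|+(1+|x|)|t-s|^{1/2}\big),$$
and $w(t,x)=\mathcal K[w]$ for every $(t,x)$ and every localized family.

Thus the semicontinuous envelopes in the viscosity theorem [BY, Theorem 3.1] coincide with the value, and they attain the terminal condition $g$.

The next two theorems need no neutralizer. Their finiteness hypothesis holds, for example, whenever $g$ and $f(s,x,0,0,u,v)$ are bounded above.

**Theorem B.** Use $L^{2+}$ controls and suppose $w(t_0,0)<\infty$. On $[t_0,T]\times\mathbb R^k$ the following hold.

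1. The function $w$ is finite, Borel and Lipschitz in $x$, and it has one-sided limits in $t$.
2. For every localized family and every continuous $\varphi\ge w$, we have $\mathcal K[w]\le w(t,x)\le\mathcal K[\varphi]$. In particular, (1) holds.
3. The strong DPP holds for all $(t,x)$ and all localized families if and only if $w$ is right-continuous in $t$.

**Theorem C.** Use $L^{2+}$ controls, or use $L^2$ controls and assume (N) with $n\ge n_*$. Suppose $n<\infty$ and $w^n(t_0,0)<\infty$. For all $t\ge t_0$, $x\in\mathbb R^k$ and $\beta\in\mathfrak B_t^n$,
$$
w^n(t,x)\le\operatorname*{ess\,sup}_{\mu}\operatorname*{ess\,inf}_{\tau\in\mathcal S_t}G^\mu_{t,\tau}[w^n(\tau,X^\mu_\tau)]
\le\operatorname*{ess\,sup}_{\mu}\operatorname*{ess\,sup}_{\tau\in\mathcal S_t}G^\mu_{t,\tau}[w^n(\tau,X^\mu_\tau)]\le I(t,x,\beta).\tag{2}
$$
Consequently $w^n$ satisfies the strong DPP, with $\mathfrak B^n_t$ in place of $\mathfrak B_t$, for every family, localized or not.

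Finally, we drop the growth condition. In the *unrestricted game*, $g$ and $f(s,x,0,0,u,v)$ are bounded. For a fixed $q>2$, the controls of both players need only satisfy $\int_t^T[\,\cdot\,]^q\,ds<\infty$ almost surely. The class $\mathfrak B^\circ_t$ consists of all strategies, and $w^\circ$ is the resulting value.

**Theorem D.** The function $w^\circ$ is Borel. It satisfies the strong DPP, with $\mathfrak B_t^\circ$ in place of $\mathfrak B_t$, whenever each map $\mu\mapsto\tau_{\beta,\mu}$ is a stopping rule.

Section 8 shows that Theorem A fails without (N). It also shows that localization cannot be dropped, even under all the hypotheses of [BY] and at a deterministic time.

The main new device is Lemma 4. In [BY], player II uses the neutralizer to wait for the next point of a time grid. We instead refine the grid according to how much control player I has already spent.

## 2. Standard tools

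Write $\|\eta\|_\rho=E[|\eta|^p\mid\mathcal F_\rho]^{1/p}$. Constants $C,L$ do not depend on controls, strategies, stopping times or $n$.

Lipschitz BSDEs with $L^p$ data are well posed [BDHPS]. For two such equations with generators $F,F'$, the usual linearization ([EPQ]; see also the proof of [BY, Proposition 1.2]) gives
$$Y_\rho-Y'_\rho=E\Big[\Gamma_\tau(\eta-\eta')+\int_\rho^\tau\Gamma_r(F-F')(r,Y'_r,Z'_r)\,dr\,\Big|\,\mathcal F_\rho\Big].$$
Here $\Gamma>0$, $E[\Gamma_\tau\mid\mathcal F_\rho]\ge e^{-\gamma T}$, and $\sup\Gamma$ has bounded conditional moments of every order. Together with uniqueness and the standard SDE estimates, this gives the following facts.

**(T1)** For $\rho\le\theta\le\tau$, $G_{\rho,\tau}=G_{\rho,\theta}\circ G_{\theta,\tau}$. The operator $G_{\rho,\tau}$ is monotone, and
$$|G_{\rho,\tau}[\eta]-G_{\rho,\tau}[\eta']|\le C\|\eta-\eta'\|_\rho .$$
For constants $c\ge0$, $G_{\rho,\tau}[\eta+c]\ge G_{\rho,\tau}[\eta]+e^{-\gamma T}c$.

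**(T2)** For $\zeta\in L^p(\mathcal F_\rho)$,
$$|G_{\rho,\tau}[\zeta]-\zeta|\le C\Big\|\int_\rho^\tau|f(r,X_r,\zeta,0,\mu_r,\nu_r)|\,dr\Big\|_\rho .$$
Hence, if $\tau\le\theta_j\to\tau$ and $\eta_j\in L^p(\mathcal F_{\theta_j})$ converge in $L^p$ to $\eta\in L^p(\mathcal F_\tau)$, then $G_{t,\theta_j}[\eta_j]\to G_{t,\tau}[\eta]$ in $L^p$.

**(T3)** For $\mathcal F_s$-measurable initial states, $|J(s,\xi;\mu,\nu)-J(s,\xi';\mu,\nu)|\le L|\xi-\xi'|$. We take $L\ge\gamma$.

**(T4)** Define the *clock rate* of a play by $a_r=1+|X_r|^2+\ell(r,\mu_r,\nu_r)$. Then
$$E\Big[\sup_{\rho\le r\le\tau}|X_r-X_\rho|^2\,\Big|\,\mathcal F_\rho\Big]\le C\,E\Big[\int_\rho^\tau a_r\,dr\,\Big|\,\mathcal F_\rho\Big].$$

**(T5)** *Locality.* Two plays from $(t,x)$ have the same state up to the first disagreement of their controls. On an event $A\in\mathcal F_\rho$, the variable $G_{\rho,\tau}[\eta]$ depends only on the restrictions to $A$ of $\rho,\tau,\eta,X_\rho$ and of the controls on $[\rho,\tau)$.

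Call a play *tame after $\rho$* if $\ell(r,\mu_r,\nu_r)$ is bounded by a fixed constant for $r\ge\rho$. This holds if $\mu=u_0$ after $\rho$ and $\nu=\beta\mu$ with $\beta\in\mathfrak B_t$, because then $[\nu]\le\kappa$ after $\rho$. Under (N), it also holds if $\nu_r=\psi(r,\mu_r)$ after $\rho$.

For such a play, $E[\sup_{r\ge\rho}|X_r|^2\mid\mathcal F_\rho]\le C(1+|X_\rho|^2)$. If the play starts from $(t,x)$ and is tame after $t$, then (T1), (T2) and (T4) give, for every $L$-Lipschitz $\varphi$,
$$|G_{t,s}[\varphi(X_s)]-\varphi(x)|\le C(1+|x|+|\varphi(x)|)\sqrt{s-t}.\tag{3}$$

We also use two standard facts. An essential infimum is the infimum of a countable subfamily. The essential supremum of an upward directed family is the limit of an increasing sequence in that family.

## 3. Countably valued times

In this section $(\mathfrak B^\bullet,W)$ denotes either $(\mathfrak B^n,w^n)$ with $n<\infty$, or $(\mathfrak B^\circ,w^\circ)$. Unlike $\mathfrak B$, these classes are closed under countable pasting.

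**Lemma 1.** $W(t,x)$ is almost surely a constant in $[-\infty,\infty]$, and $W(t,x)\le W(t,y)+L|x-y|$.

*Proof.* We follow the invariance idea of [BL], but replace Cameron–Martin shifts by a measure-preserving map. This removes the obstruction to $L^2$ controls noted in [BY, Remark 2.1].

The case $t=0$ is trivial. For $t>0$, write $\Omega$ as the product of the path on $[0,t]$ and the increments after $t$. Any two nonatomic standard Borel probability spaces are Borel isomorphic by a measure-preserving map [Ke, 17.41]. Transporting an irrational rotation, we obtain an ergodic measure-preserving Borel automorphism of the first factor. Let $\Theta$ be its product with the identity.

Both $\Theta$ and $\Theta^{-1}$ preserve $P$, each $\mathcal F_s$ with $s\ge t$, and the increments of $B$ after $t$. Hence composition with $\Theta$ permutes the controls. It also commutes with stochastic integration on $[t,T]$, as one checks on simple integrands. By uniqueness,
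$$J(t,x;\mu,\nu)\circ\Theta=J(t,x;\mu\circ\Theta,\nu\circ\Theta).$$

Since $D(\mu\circ\Theta,\mu'\circ\Theta)=D(\mu,\mu')\circ\Theta$, the formula $\beta^\Theta\mu=\beta(\mu\circ\Theta^{-1})\circ\Theta$ defines a bijection of $\mathfrak B_t^\bullet$. Essential extrema commute with composition by $\Theta$. So $W(t,x)$ is $\Theta$-invariant and $\mathcal F_t$-measurable, and ergodicity makes it constant. The inequality follows from (T3). ∎

**Lemma 2.** Let $\beta\in\mathfrak B_t^\bullet$ and $\mu\in\mathcal U_t$, and let $\theta\in\mathcal S_t$ take countably many values. If $\eta\in L^p(\mathcal F_\theta)$ and $\eta\le W(\theta,X^\mu_\theta)$, then $G^\mu_{t,\theta}[\eta]\le I(t,x,\beta)$.

*Proof.* For controls $\mu'$ with $D(\mu',\mu)\ge\theta$, put $H(\mu')=G^{\mu'}_{\theta,T}[g(X_T^{\mu'})]$. Two such controls can be pasted after $\theta$ along the event $\{H(\mu')\ge H(\mu'')\}\in\mathcal F_\theta$. By nonanticipativity and (T5), the family is therefore upward directed. Choose $H(\mu^j)$ increasing to its essential supremum $H^*$.

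Fix a value $s$ of $\theta$. For $\lambda\in\mathcal U_s$, let $\mu\oplus_s\lambda$ be the concatenation at $s$. Then $\beta^s\lambda:=\beta(\mu\oplus_s\lambda)|_{[s,T]}$ defines an element of $\mathfrak B^\bullet_s$.

Let $\mu'$ equal $\lambda$ on $[s,T]\times\{\theta=s\}$ and $\mu$ elsewhere. On $\{\theta=s\}$, for each $y\in\mathbb Q^k$,
$$H^*\ge H(\mu')=J(s,X_s^\mu;\lambda,\beta^s\lambda)\ge J(s,y;\lambda,\beta^s\lambda)-L|X^\mu_s-y|.$$
Taking the essential supremum over $\lambda$ gives $H^*\ge W(s,y)-L|X_s^\mu-y|$ on this event. Letting $y$ approach $X^\mu_s$, we obtain $H^*\ge W(\theta,X^\mu_\theta)\ge\eta$. Hence, by dominated convergence and (T1),
$$I(t,x,\beta)\ge G^\mu_{t,\theta}[H(\mu^j)]\ge G^\mu_{t,\theta}[H(\mu^j)\wedge\eta]\longrightarrow G^\mu_{t,\theta}[\eta].\qquad∎$$

**Lemma 3.** Suppose $|W(s,y)|\le C(1+|y|)$ for $s\ge t$. Let $\beta\in\mathfrak B_t^\bullet$, and let $\theta$ be a stopping rule with values in a fixed countable set $Q\subset[t,T]$. Then
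$$W(t,x)\le\operatorname*{ess\,sup}_\mu G^\mu_{t,\theta(\mu)}\big[W(\theta(\mu),X^\mu_{\theta(\mu)})\big].$$

*Proof.* Fix $\varepsilon>0$. Partition $\mathbb R^k$ into countably many Borel sets $E_i$ of diameter at most $\varepsilon$, and pick $y_i\in E_i$.

For each $s\in Q$ and each $i$, there is $\beta_{s,i}\in\mathfrak B_s^\bullet$ with $I(s,y_i,\beta_{s,i})\le W(s,y_i)+\varepsilon$. To construct it, take a sequence of strategies realizing the essential infimum, and use the first one for which the inequality holds. This is a pasting along a countable $\mathcal F_s$-measurable partition.

Let $\hat\beta\mu$ equal $\beta\mu$ before $\theta(\mu)$. On $[s,T]\times\{\theta(\mu)=s,\ X_s^\mu\in E_i\}$, let it equal $\beta_{s,i}(\mu|_{[s,T]})$. The growth bound, or almost sure integrability in the unrestricted game, is preserved.

To check nonanticipativity, let $D=D(\mu,\mu')$.

- On $\{\theta(\mu)\ge D\}$, both replies follow $\beta$ before $D$.
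- On $\{\theta(\mu)=s<D\}$, we have $\theta(\mu')=s$ and $X^\mu_s=X_s^{\mu'}$. Both replies switch to the same $\beta_{s,i}$, whose two inputs agree until $D$.

Thus $\hat\beta\in\mathfrak B^\bullet_t$. By (T3) and (T5), its continuation payoff at $\theta=\theta(\mu)$ is at most $W(\theta,X_\theta^\mu)+(2L+1)\varepsilon$. By (T1),
$$J(t,x;\mu,\hat\beta\mu)\le G^\mu_{t,\theta}[W(\theta,X^\mu_\theta)]+C\varepsilon .$$
Take the essential supremum over $\mu$ and let $\varepsilon\downarrow0$. ∎

**Lemma 4 (adaptive rounding).** If the controls are $L^2$, assume (N) and $n\ge n_*$. Let $\beta\in\mathfrak B_t^\bullet$, let $\tau$ be a stopping rule, and let $\delta:[t,T]\times\mathbb R^k\to(0,1]$ be Borel.

There are $\tilde\beta\in\mathfrak B_t^\bullet$ and a stopping rule $\theta\ge\tau$, with values in a fixed countable set, such that for every $\mu$ we have $\tilde\beta\mu=\beta\mu$ before $\tau(\mu)$, and the play $(\mu,\tilde\beta\mu)$ satisfies
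$$\int_{\tau(\mu)}^{\theta(\mu)}a_r\,dr\le\delta(\tau(\mu),X_{\tau(\mu)}).$$

*Proof.* After $\tau(\mu)$, let $\tilde\beta\mu$ equal $\psi(r,\mu_r)$ in the $L^2$ case and $v_0$ in the other cases. Since $\tau$ is a stopping rule, $\tilde\beta\in\mathfrak B_t^\bullet$.

Fix $\mu$, and write $\tau=\tau(\mu)$, $\delta=\delta(\tau,X_\tau)$ and $A_s=\int_\tau^{s\vee\tau}a_r\,dr$. In the $L^2$ case, $a$ is pathwise bounded after $\tau$. In the other cases, $a_r\le C(1+\sup|X|^2+[\mu_r]^2)$ after $\tau$, so $a\in L^{q/2}(\tau,T)$ almost surely for some $q>2$. In all cases, $A$ is almost surely Hölder continuous with some exponent $\alpha>0$.

For $j\ge1$ put $Q_j=T2^{-j^2}\mathbb Z\cap[t,T]$ and $c_j=1-2^{1-j}$. With $\min\emptyset=\infty$, define
$$\theta_j=\min\{s\in Q_j:\ s\ge\tau,\ A_s\ge c_j\delta\},\qquad\theta=\inf_j\theta_j .$$
These are stopping times, and $\tau\le\theta\le\theta_1\le T$. For $s<D(\mu,\mu')$, the condition in braces is the same for $\mu$ and $\mu'$. So $\theta$ is a stopping rule. It remains to show that the infimum is attained and that $A_\theta\le\delta$.

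If $A_T<\delta$, then $\theta_j=\infty$ for all large $j$, and both claims hold.

Otherwise, let $r_j$ and $r_\infty$ be the first times in $[\tau,T]$ at which $A$ reaches $c_j\delta$ and $\delta$, respectively. Then $r_j\uparrow r_\infty$ and $r_j\le\theta_j\le r_j+T2^{-j^2}$. Therefore, for large $j$,
$$A_{\theta_j}\le\delta-2^{1-j}\delta+C(\omega)2^{-\alpha j^2}<\delta .$$
Hence $\theta<r_\infty$, so $A_\theta<\delta$. Since $\theta_j\ge r_j\uparrow r_\infty>\theta$, the infimum is attained. Thus $\theta\in\bigcup_jQ_j$. ∎

## 4. Regularity without neutralizers

In Sections 4–6, fix $t_0$ and $n_0<\infty$ with $w^{n_0}(t_0,0)<\infty$. If the controls are $L^2$, assume also (N) and $n_0\ge n_*$. Constants may depend on $w^{n_0}(t_0,0)$.

**Lemma 5.** For $n_0\le n\le\infty$ and $t_0\le t\le s\le T$,
$$|w^n(t,x)|\le C(1+|x|),\qquad w^n(s,x)\le w^n(t,x)+C(1+|x|)\sqrt{s-t}.\tag{4}$$
The function $w^n$ is Borel, is $L$-Lipschitz in $x$, and has one-sided limits in time. There is a countable set $\Sigma_n$ such that $w^n$ is jointly continuous at every $(t,x)$ with $t\notin\Sigma_n$.

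*Proof.* It suffices to prove (4) for finite $n$. Taking $\mu\equiv u_0$ and $\varphi=g$ in (3) gives $w^n(t,x)\ge-C(1+|x|)$.

For the upper bound, let $m\in\mathbb N$ and $\varphi=w^{n_0}(s,\cdot)\wedge m$. This function is real-valued and $L$-Lipschitz. Suppose $\varphi(0)\ge0$. Apply Lemma 2 from $(t_0,0)$ with $\mu\equiv u_0$ and $\theta\equiv s$. By (T1) and (3), for every $\beta\in\mathfrak B^{n_0}_{t_0}$,
$$I(t_0,0,\beta)\ge G_{t_0,s}[\varphi(X_s)-\varphi(0)]+e^{-\gamma T}\varphi(0)\ge-C+e^{-\gamma T}\varphi(0).$$
So $\varphi(0)\le C$, uniformly in $s$ and $m$. Hence $w^n(s,x)\le w^{n_0}(s,x)\le C(1+|x|)$.

Now apply Lemma 2 from $(t,x)$ with $\mu\equiv u_0$, $\theta\equiv s$ and $\eta=w^n(s,X_s)$. Together with (3), this gives the second inequality in (4).

That inequality forces the upper and lower limits in time to agree on each side of every point. Thus each $w^n(\cdot,y)$ has one-sided limits, and hence at most countably many discontinuities. Let $\Sigma_n$ collect these for $y\in\mathbb Q^k$. The Lipschitz bound from Lemma 1 gives the remaining assertions. ∎

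**Lemma 6.** Let $n_0\le n\le\infty$. Suppose a play from $(t,x)$, with $t\ge t_0$, and stopping times $\rho\le\tau$ satisfy $\int_\rho^\tau a_r\,dr\le\delta$ for a constant $\delta\le1$. Then
$$G_{\rho,\tau}[w^n(\tau,X_\tau)]\le w^n(\rho,X_\rho)+C\sqrt\delta .$$
If $\rho\equiv t<\tau$, one may replace $w^n(\rho,X_\rho)$ by $w^n(t+,x)$.

*Proof.* Put
$$\zeta=w^n(\rho,X_\rho),\qquad\Delta=\sup_{\rho\le r\le\tau}|X_r-X_\rho|,\qquad\Lambda=\Delta+(1+|X_\rho|)\sqrt{\tau-\rho}.$$
Since $\tau-\rho\le\delta\le1$,
$$(1+|X_\rho|)^2(\tau-\rho)\le3\int_\rho^\tau(1+|X_r|^2+\Delta^2)\,dr\le3\delta+3\Delta^2 .$$
So (T4) gives $\|\Lambda\|_\rho\le C\sqrt\delta$. By Lemma 5, $w^n(\tau,X_\tau)\le\zeta+C\Lambda$. By Hölder's inequality,
$$\int_\rho^\tau|f(r,X_r,\zeta,0,\mu_r,\nu_r)|\,dr\le\delta^{1/p}+C\Lambda .$$
The claim follows from (T1) and (T2).

For the last assertion, (4) implies $w^n(s,x)\le w^n(t+,x)+C(1+|x|)\sqrt{s-t}$ for $s>t$. The same proof therefore works with $\zeta=w^n(t+,x)$. ∎

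## 5. Proof of Theorem C

Fix a finite $n\ge n_0$, a point $(t,x)$ with $t\ge t_0$, and $\beta\in\mathfrak B_t^n$. Write $S^\mu_r=w^n(r,X^\mu_r)$. The middle inequality of (2) is trivial.

**Step 1: the last inequality of (2).** Let $\tau\in\mathcal S_t$. Put $\theta_j=\tau$ on $\{\tau\in\Sigma_n\}$, and elsewhere let $\theta_j$ be $\tau$ rounded up to $T2^{-j}\mathbb Z$. Each $\theta_j$ is $\mathcal F_\tau$-measurable and at least $\tau$, so it is a stopping time. It takes countably many values.

By Lemma 5 and dominated convergence, $S^\mu_{\theta_j}\to S^\mu_\tau$ in $L^p$. Lemma 2 and (T2) now give $G^\mu_{t,\tau}[S^\mu_\tau]\le I(t,x,\beta)$.

**Step 2: stopping rules.** For every stopping rule $\tau$,
$$w^n(t,x)\le\operatorname*{ess\,sup}_\mu G^\mu_{t,\tau(\mu)}[S^\mu_{\tau(\mu)}].\tag{5}$$
Indeed, take $(\tilde\beta,\theta)$ from Lemma 4 with a constant $\delta$, and apply Lemma 3 to this pair. Split $G_{t,\theta}=G_{t,\tau}\circ G_{\tau,\theta}$ and apply Lemma 6 to the inner operator. Since $\tilde\beta\mu=\beta\mu$ before $\tau(\mu)$, this gives (5) with an error $C\sqrt\delta$. Let $\delta\downarrow0$.

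**Step 3: arbitrary stopping times.** We use a controller–stopper argument in the spirit of [KZ] and [NZ], on a random grid. Fix $\delta\in(0,1]$ and let
$$\rho_j^\mu=T\wedge\inf\Big\{s\ge t:\int_t^sa^\mu_r\,dr\ge j\delta\Big\},\qquad j\ge0,$$
where $a^\mu$ is the clock rate of $(\mu,\beta\mu)$. Almost surely $\rho_j^\mu=T$ for large $j$.

The clocks of $\mu$ and $\mu'$ are continuous and agree on $[t,D(\mu,\mu')]$. Hence
$$\rho_i^\mu=\rho_i^{\mu'}\ \text{ for all }i\le j\quad\text{on }A:=\{\rho_j^\mu\le D(\mu,\mu')\}=\{\rho_j^{\mu'}\le D(\mu,\mu')\}.\tag{6}$$

Let $\mathcal T_j^\mu$ be the set of stopping times with values in $\{\rho_i^\mu:i\ge j\}$. Define
$$R_j^\mu=\operatorname*{ess\,inf}_{\tau\in\mathcal T_j^\mu}G^\mu_{\rho^\mu_j,\tau}[S^\mu_\tau],\qquad V_j^\mu=\operatorname*{ess\,sup}\{R_j^\lambda:\ D(\lambda,\mu)\ge\rho_j^\mu\}.$$
Both are $\mathcal F_{\rho_j^\mu}$-measurable, and $V_0=\operatorname{ess\,sup}_\lambda R_0^\lambda$ does not depend on $\mu$. We omit the superscript $\mu$ when no confusion can arise.

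*(a) Bounds.* By (T1), (T2) and (4),
$$|R_j|\le C\Big\|1+\sup_{r\ge\rho_j}|X_r|+\int_{\rho_j}^T\ell(r,\mu_r,(\beta\mu)_r)^{1/p}\,dr\Big\|_{\rho_j}\in L^p .$$
Taking $\lambda=u_0$ after $\rho_j$ gives a play that is tame after $\rho_j$. Also, stopping at $\rho_j$ is always allowed. Therefore
$$-C(1+|X_{\rho_j}|)\le V_j\le S_{\rho_j},$$
and $V_j=S_{\rho_j}$ on $\{\rho_j=T\}$.

*(b) Locality.* Suppose $D(\lambda,\lambda')=T$ on an event $E\in\mathcal F_{\rho_j^\lambda}\cap\mathcal F_{\rho_j^{\lambda'}}$. The two plays and their grids then coincide on $E$. If $\tau\in\mathcal T_j^\lambda$, then $\tau\mathbf 1_E+T\mathbf 1_{E^c}\in\mathcal T_j^{\lambda'}$, and symmetrically. So $R_j^\lambda=R_j^{\lambda'}$ on $E$, by (T5). Pasting controls at $\rho_j^\mu$ now shows that the family defining $V_j^\mu$ is upward directed.

Moreover, $V_j^\mu=V_j^{\mu'}$ on the event $A$ of (6). To see this, let $D(\lambda,\mu)\ge\rho_j^\mu$. Let $\lambda'$ equal $\lambda$ on $[\rho_j^{\mu'},T]\times A$ and $\mu'$ elsewhere. Then $D(\lambda',\mu')\ge\rho_j^{\mu'}$, and $D(\lambda,\lambda')=T$ on $A$. Thus $R_j^\lambda=R_j^{\lambda'}\le V_j^{\mu'}$ on $A$. Take the essential supremum over $\lambda$ and use symmetry.

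*(c) One step.* Let $D(\lambda,\mu)\ge\rho_{j+1}$ and $\tau\in\mathcal T_j^\lambda$. Split according to the event $\{\tau=\rho_j\}\in\mathcal F_{\rho_j}$. Off this event, $\tau$ coincides with $\tau\vee\rho_{j+1}\in\mathcal T^\lambda_{j+1}$. Hence
$$V_j^\mu\ge R_j^\lambda\ge S^\mu_{\rho_j}\wedge G^\mu_{\rho_j,\rho_{j+1}}[R^\lambda_{j+1}].$$
By (b), we can let $R^\lambda_{j+1}$ increase to $V^\mu_{j+1}$ along a sequence. By (a), the convergence holds in $L^p$. Therefore
$$V_j\ge S_{\rho_j}\wedge G_{\rho_j,\rho_{j+1}}[V_{j+1}].\tag{7}$$

*(d) A stopping rule.* Let $M=M(\mu)=\min\{j:V_j=S_{\rho_j}\}$, which is finite by (a). Since $\{M=j\}\in\mathcal F_{\rho_j}$, the time $\tau^*(\mu)=\rho_M$ is a stopping time. On $\{\tau^*(\mu)\le D(\mu,\mu')\}$, (6) and (b) give $M(\mu')=M(\mu)$ and $\tau^*(\mu')=\tau^*(\mu)$. So $\tau^*$ is a stopping rule.

On $\{M>j\}$ we have $V_j<S_{\rho_j}$, so (7) gives $V_j\ge G_{\rho_j,\rho_{j+1}}[V_{j+1}]$ there. By induction on $m$,
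$$V_0\ge G_{t,\rho_{M\wedge m}}[V_{M\wedge m}].$$
The variables $V_{M\wedge m}$ and $G_{\rho_{M\wedge m},\tau^*}[S_{\tau^*}]$ agree on $\{M\le m\}$. Both are dominated, uniformly in $m$, by a variable in $L^p$. Letting $m\to\infty$ and using (T1), we get
$$V_0\ge G^\mu_{t,\tau^*(\mu)}[S^\mu_{\tau^*(\mu)}]\qquad\text{for every }\mu .$$
By (5), $w^n(t,x)\le V_0$.

*(e) Conclusion.* Given $\mu$ and $\tau\in\mathcal S_t$, let $\tau'\in\mathcal T_0^\mu$ be the first grid time at or after $\tau$. Then $\int_\tau^{\tau'}a^\mu_r\,dr\le\delta$, so Lemma 6 gives
$$R_0^\mu\le G^\mu_{t,\tau'}[S^\mu_{\tau'}]\le G^\mu_{t,\tau}[S^\mu_\tau]+C\sqrt\delta .$$
Take the essential infimum over $\tau$ and then the essential supremum over $\mu$. By (d), the first inequality of (2) holds with an error $C\sqrt\delta$. Let $\delta\downarrow0$.

Finally, taking the essential infimum over $\beta\in\mathfrak B^n_t$ in (2) gives the strong DPP for every family. ∎

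## 6. Proofs of Theorems B and A

**Proof of Theorem B.** Choose $n_0$ with $w^{n_0}(t_0,0)<\infty$. Part 1 is Lemma 5.

Each $\beta\in\mathfrak B_t$ belongs to $\mathfrak B_t^n$ for all large $n$. Since $w\le w^n$, the last inequality of (2) gives $G^\mu_{t,\tau}[w(\tau,X_\tau^\mu)]\le I(t,x,\beta)$ for all $\mu$ and $\tau$. Hence $\mathcal K[w]\le w(t,x)$.

Now let $\varphi$ be either a continuous majorant of $w$, or $w$ itself in the case that $w$ is right-continuous in time. We claim that for every $K$,
$$e_n(K):=\sup\{(w^n-\varphi)^+(s,y):\ t\le s\le T,\ |y|\le K\}\longrightarrow0.\tag{8}$$

Fix $\varepsilon>0$. Choose finitely many points $y_l$ in the ball $\{|y|\le K\}$ such that every $y$ in that ball has some $y_l$ with
$$|y-y_l|\le\varepsilon\qquad\text{and}\qquad\sup_s|\varphi(s,y)-\varphi(s,y_l)|\le\varepsilon .$$
The functions $\varphi(\cdot,y_l)$ are right-continuous with left limits. So there is a partition $t=s_0<\dots<s_m=T$, of mesh at most $\varepsilon^2$, such that each of them oscillates by at most $\varepsilon$ on each $[s_i,s_{i+1})$.

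For large $n$, we have $w^n(s_i,y_l)\le\varphi(s_i,y_l)+\varepsilon$ for all $i,l$. For $s\in[s_i,s_{i+1})$, Lemma 5 then gives
$$w^n(s,y)\le w^n(s_i,y_l)+C(1+K)\varepsilon\le\varphi(s,y)+C(1+K)\varepsilon .$$
At $s=T$ we have $w^n=g\le\varphi$. This proves (8).

Fix a localized family and $\beta\in\mathfrak B_t$. For large $n$, (2) and (T1) give
$$w(t,x)\le w^n(t,x)\le\operatorname*{ess\,sup}_\mu G^\mu_{t,\tau_{\beta,\mu}}\big[\varphi(\tau_{\beta,\mu},X^\mu_{\tau_{\beta,\mu}})\big]+C\,e_n(K_\beta).$$
Let $n\to\infty$ and take the essential infimum over $\beta$. We obtain $w(t,x)\le\mathcal K[\varphi]$. This proves part 2 and the "if" direction of part 3.

Conversely, assume the strong DPP, and let $t<T$. For $\delta\in(0,1]$ use the localized family
$$\tau_{\beta,\mu}=T\wedge\inf\Big\{s\ge t:\int_t^sa^\mu_r\,dr\ge\delta\ \text{ or }\ |X_s^\mu-x|\ge1\Big\}>t .$$
By the last assertion of Lemma 6, $w(t,x)=\mathcal K[w]\le w(t+,x)+C\sqrt\delta$. Hence $w(t,x)\le w(t+,x)$. The reverse inequality follows from (4). ∎

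**Proof of Theorem A.** The strategy $(\beta_\psi\mu)_r=\psi(r,\mu_r)$ belongs to $\mathfrak B_t^{n_*}$, and all its plays are tame. By (3), $w^{n_*}(0,0)<\infty$. So Sections 4 and 5, and the proof just given, apply to either class of controls with $t_0=0$ and $n_0=n_*$.

For finite $n\ge n_*$ and $t\le s$, apply Lemma 3 with $\beta_\psi$ and $\theta\equiv s$, and then use (3). This gives
$$w^n(t,x)\le w^n(s,x)+C(1+|x|)\sqrt{s-t}.$$
Let $n\to\infty$ and combine with Lemma 5 to obtain the Hölder estimate. In particular $w$ is right-continuous in time, so the preceding proof yields the strong DPP for localized families. ∎

## 7. Proof of Theorem D

In the unrestricted game the state equation has a unique solution, by localization. The BSDE data are bounded, and (T1)–(T5) remain valid. The value $W=w^\circ$ is bounded, and it is $L$-Lipschitz in $x$ by Lemma 1.

**Measurability.** Let $s_j\downarrow t$, with $W(s_j,x)\to c$. For any $\beta$ and $\mu$, Lemma 2 and (T2) give
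$$I(t,x,\beta)\ge G^\mu_{t,s_j}[W(s_j,X^\mu_{s_j})]\longrightarrow c .$$
Therefore
$$\limsup_{s\downarrow t}W(s,x)\le W(t,x).\tag{9}$$
So each set $\{t<T:W(t,x)<c\}$ is a union of intervals $[t,t+h)$. Such a union differs from an open set by a countable set. Hence $W$ is Borel in $t$. Being continuous in $x$, it is jointly Borel.

**A countable set of times.** The next construction is classical, in the spirit of W. H. Young's theorem on one-sided limits of arbitrary functions. Take a countable base of $C(\mathbb R^k)$ for locally uniform convergence. For each basic set $O$, let $E_O=\{s:W(s,\cdot)\in O\}$.

Let $Q$ consist of a countable dense subset of each $E_O$, together with all points that are isolated from the right in some $E_O$. A subset of the line has only countably many such points, so $Q$ is countable. By construction,
$$\text{for every }s\text{ there are }s_j\in Q\text{ with }s\le s_j\to s\text{ and }W(s_j,\cdot)\to W(s,\cdot).\tag{10}$$

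**The inequality $\mathcal K[W]\le W(t,x)$.** Fix $\beta$, $\mu$ and $\tau\in\mathcal S_t$, and enumerate $Q$. Let $\theta_j$ be the first $s$ in the enumeration such that
$$\tau\le s\le\tau+1/j\qquad\text{and}\qquad|W(s,X_\tau)-W(\tau,X_\tau)|\le1/j .$$
It exists by (10). It is $\mathcal F_\tau$-measurable and at least $\tau$, so it is a stopping time. Moreover $W(\theta_j,X_{\theta_j})\to W(\tau,X_\tau)$ boundedly. Lemma 2 and (T2) give $G^\mu_{t,\tau}[W(\tau,X_\tau)]\le I(t,x,\beta)$, as required.

**The inequality $W(t,x)\le\mathcal K[W]$.** Fix $\varepsilon\in(0,1)$. Let $m(s,y)$ be the least integer $m\ge1$ such that
$$W(r,y)\le W(s,y)+\varepsilon\qquad\text{for all }r\in Q\cap[s,s+1/m).$$
It is finite by (9), and it is Borel because $Q$ is countable. By (10), the displayed inequality extends to all $r\le T$ in $[s,s+1/m)$.

Given $\beta$ and the rule $\tau(\mu)=\tau_{\beta,\mu}$, apply Lemma 4 with $\delta(s,y)=\varepsilon^2\wedge(2m(s,y))^{-1}$. Since $a\ge1$, we have $\theta-\tau\le\delta(\tau,X_\tau)$. So the play $(\mu,\tilde\beta\mu)$ satisfies
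$$W(\theta,X_\theta)\le W(\tau,X_\tau)+\varepsilon+L|X_\theta-X_\tau| .$$
By (T1), (T2) and (T4), $G_{\tau,\theta}[W(\theta,X_\theta)]\le W(\tau,X_\tau)+C\varepsilon$. Lemma 3, applied to $(\tilde\beta,\theta)$, now gives
$$W(t,x)\le\operatorname*{ess\,sup}_\mu G^\mu_{t,\tau(\mu)}\big[W(\tau(\mu),X^\mu_{\tau(\mu)})\big]+C\varepsilon .$$
Let $\varepsilon\downarrow0$ and take the essential infimum over $\beta$. ∎

## 8. Sharpness

In both examples, $k=1$, $\mathbb U=\mathbb V=\mathbb R$, $u_0=v_0=0$, $\kappa=1$, $p=2$ and $\sigma=0$. Either class of controls may be used.

**Example 1: without (N), the strong DPP can fail at exit times from balls.** Let $T=1$ and
$$b=(|u|-s|v|)^+,\qquad f=0,\qquad g(x)=x^+\wedge1 .$$
For $t>0$, the strategy $\beta\mu=\mu/t$ makes $b=0$. Since always $b\ge0$ and $g$ is nondecreasing, $w(t,x)=g(x)$.

Now let $\beta\in\mathfrak B^n_0$ and $\mu\equiv M\ge1$. For $s\le h:=1/(2n+2)$, we have $s|(\beta\mu)_s|\le h(1+nM)\le M/2$. Starting from $0$, this gives $X_1\ge hM/2$. Letting $M\to\infty$ shows that $w(0,0)=1$.

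The exit time $\tau$ from the ball of radius $\delta<1$ around $(0,0)$ satisfies $\tau>0$ and $|X_\tau|\le\delta$. Hence
$$\mathcal K[w]\le\delta<1=w(0,0).$$

**Example 2: under all the hypotheses of [BY], the strong DPP can fail at a deterministic time.** Let $T=2$, $\chi(r)=|r|\wedge1$ and $g=\chi$. Put
$$
(b,f)=\begin{cases}\big(u\chi(v),\ \chi(u)(1-\chi(v))\big),&0\le s<1,\\[2pt]\big(v\chi(u),\ \chi(u)-1\big),&1\le s\le2.\end{cases}
$$
For $v=0$ and $|u|\ge1$, the coefficients do not depend on $u$. For $u=0$, they do not depend on $v$. So (A-u) and (A-v) hold, with both neutralizers equal to zero.

*First, $w(1,x)\le0$ for every $x$.* Let player II use $\nu_s=-n|\mu_s|\operatorname{sgn}x$ until $X$ reaches $0$, and $\nu_s=0$ afterwards. If $X$ reaches $0$, the pathwise payoff is at most $0$. Otherwise $n\int_1^2\chi(\mu_s)^2ds\le|x|$, and the payoff is at most
$$1+\int_1^2(\chi(\mu_s)-1)\,ds\le\sqrt{|x|/n}.$$
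Let $n\to\infty$.

Now start from $(0,0)$ and take $\tau_{\beta,\mu}\equiv1$. The constant strategy $\beta\mu\equiv1$ makes $f=0$ on $[0,1)$. Hence $\mathcal K[w]\le0$.

*Second, $w(0,0)\ge1$.* Let $\beta\in\mathfrak B_0^n$. Let $\mu=M\ge1$ on $[0,1)$ and $\mu=1$ on $[1,2]$. Put $m=\int_0^1\chi((\beta\mu)_s)\,ds\in[0,1]$. The running payoff is $1-m$, and $X_2\ge Mm-(n+1)$.

If $m\ge(n+2)/M$, then $g(X_2)=1$. Otherwise $1-m>1-(n+2)/M$. In both cases the total payoff is at least $1-(n+2)/M$. Letting $M\to\infty$ gives $I(0,0,\beta)\ge1$. Therefore
$$\mathcal K[w]\le0<1\le w(0,0).$$

So localization is necessary in Theorem A, although $w$ is continuous there. By Theorem C, each $w^n$ satisfies the strong DPP in both examples. The failures arise only in passing to the union $\bigcup_n\mathfrak B^n_t$.

**Scope.** We do not treat $L^2$ controls without (N), and we make no uniqueness claim for the Isaacs equation.
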